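\documentclass[a4paper,11pt]{article}

\pdfoutput=1
\usepackage{jheppub}
\usepackage{mathtools}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\title{Thermal Product Formula for Shear Modes at Arbitrary R-Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We prove a thermal product formula for the shear channel of strongly coupled $\mathcal N=4$ supersymmetric Yang-Mills theory with three independent chemical potentials. Such a formula was known for equal charges, with constants that had to be fitted. For each helicity, the matrix of two-sided Wightman functions of the stress tensor and the three R-currents is a sum of four products over quasinormal modes. Its coefficients follow from the roots of one quartic equation, and each constant is a regularized product of the quasinormal frequencies. We then vary the Chern-Simons coefficient $c$, which is $\pm1$ in supergravity. When two non-zero charges differ, a stable brane admits a formula of this type only if $c=\pm1$. We also prove that the shear modes are damped for all charges, all positive temperatures and all non-zero momenta if and only if $|c|\le1$.}

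\begin{document}
\maketitle
\flushbottom

%****************************************
\section{Introduction}
%****************************************

The quasinormal modes (QNMs) of an AdS black brane are the poles of the retarded correlators of the dual thermal state \cite{Son:2002sd}. The poles of a function do not usually determine it, but here they nearly do. Let $G$ be the retarded correlator and $\beta=1/T$ the inverse temperature. Building on \cite{Festuccia}, Dodelson, Iossa, Karlsson and Zhiboedov \cite{Dodelson:2023vrw} showed that the two-sided Wightman function of a single bulk field is a product over its QNMs,
\begin{equation}\label{single}
 \mathcal W(\omega)\equiv\frac{\Imm G(\omega)}{\sinh(\beta\omega/2)}=\frac{\zeta}{\prod_n\left(1-\omega^2/\omega_n^2\right)} .
\end{equation}
Later work has related this formula to spectral dualities \cite{Grozdanov}, examined equations with apparent singularities \cite{Preau}, and taken the extremal limit \cite{PoleCut}.

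At finite density the stress tensor mixes with the currents. Bhattacharya, Padhi, Sharma and Singha \cite{BPSS} studied this mixing in the shear channel of the Reissner-Nordstr\"om brane in AdS$_5$, including a Chern-Simons term. Using the master variables of \cite{Kodama,Matsuo}, they wrote the correlators as sums of products of the type \eqref{single}. The constant $\zeta$ in each term was found by fitting to numerical solutions. They asked whether the QNMs fix these constants, and they suggested that a sum of products may be the generic structure when operators mix.

In $\mathcal N=4$ supersymmetric Yang-Mills theory (SYM), the Reissner-Nordstr\"om brane describes only the states whose three R-charges are equal. In this paper we treat arbitrary charges. The background then has running scalars, and in each helicity four fields are coupled. Our main result is that the $4\times4$ matrix of Wightman functions is
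\begin{equation}\label{main}
 \mathcal W(\omega,k)=\sum_{a=1}^4\frac{\zeta_a\,\hat v_a\hat v_a^T}{\prod_n\left(1-\omega^2/\omega_{a,n}^2\right)},
 \qquad \zeta_a=\frac\pi2\,e^{Z_a'(0)},\qquad Z_a(s)=\sum_n\left(-\omega_{a,n}^2\right)^{-s}.
\end{equation}
The $\hat v_a$ are explicit orthonormal vectors that do not depend on $\omega$, and the $\omega_{a,n}$ are the QNMs of four scalar master equations. No constant is left to be fitted. At equal charges, \eqref{main} determines the constants of \cite{BPSS}.

We also find exactly when such a formula exists. Let $c$ be the Chern-Simons coefficient, normalized so that $c=\pm1$ in supergravity. For a stable brane, the Wightman matrix is a sum of products, in the sense defined in section \ref{ssec:converse}, if and only if $c=\pm1$ or all the non-zero charges are equal in magnitude. The structure found in \cite{BPSS} is therefore not generic. In SYM it survives at all charges because of the precise value of the anomaly.

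The same value controls stability. Nakamura, Ooguri and Park \cite{NOP} showed that a large Chern-Simons coefficient makes charged branes unstable at finite momentum. Their near-horizon analysis of extremal branes puts the supergravity value $0.4\%$ below the threshold at equal charges, and on the threshold in a limit of extreme charge ratios. They also found unstable modes that this analysis misses, so it does not establish stability of the full geometry. For equal charges there is numerical evidence of stability \cite{NOP,BPSS}. We prove that all the non-extremal three-charge branes are stable in the shear channel if and only if $|c|\le1$.

Several other works are close to ours. Shear master variables for one charge and for two equal charges were constructed in \cite{Phukon}, where general charges were left open. Very recently, symmetry operators have been used to separate the coupled perturbations of rotating black holes with spherical horizons, in minimal gauged supergravity \cite{Santos} and in the three-charge STU model \cite{STUsep}. Separability in this supergravity is thus not a new phenomenon, and the matrix that decouples our equations may be a static, planar relative of those operators. We derive it directly, because the proofs need its explicit form and its dependence on $c$. The idea of fixing the constant in \eqref{single} by the high-frequency limit is due to \cite[section 6.2]{Dodelson:2023vrw}. We supply the required estimate and express the answer by the standard method of regularized products \cite{Voros}. To our knowledge, the product formula at general charges, its converse and the stability theorem are new.

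The plan is the following. Section \ref{sec:setup} derives the fluctuation equations and defines the correlators. Section \ref{sec:sugra} treats the supergravity coupling: we decouple the equations in \ref{ssec:decouple}, prove stability in \ref{ssec:stab} and prove \eqref{main} in \ref{ssec:product}. Section \ref{sec:general} treats general $c$, and section \ref{sec:disc} discusses what remains open. Appendix \ref{app:analytic} contains the analytic estimates and appendix \ref{app:dict} the holographic dictionary.

%****************************************
\section{Shear fluctuations of the three-charge black brane}\label{sec:setup}
%****************************************

We use the STU model with unit AdS radius and a free Chern-Simons coefficient,
\begin{equation}\label{action}
\begin{split}
 16\pi G_5\,S={}&\int d^5x\sqrt{-g}\,\Big(\mathcal R+\sum_{i=1}^3\Big[\frac4{X_i}-\frac12(\partial\ln X_i)^2-\frac{F^i_{\mu\nu}F^{i\,\mu\nu}}{4X_i^2}\Big]\Big)\\
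 &-c\int A^1\wedge F^2\wedge F^3 ,\qquad\qquad X_1X_2X_3=1 .
\end{split}
\end{equation}
For $c=\pm1$ this is the $U(1)^3$ truncation of type IIB supergravity on $S^5$, with $G_5=\pi/(2N_c^2)$ \cite{Cvetic}. The choice $X_i=1$, $A^i=A/\sqrt3$ gives the model of \cite{BPSS}, whose coupling is $\kappa=c/(4\sqrt3)$.

For every $c$, the equations of motion are solved by the brane of \cite{BCS,Cvetic},
\begin{equation}\label{bg}
 ds^2=P^{1/3}\left(f\,(-dt^2+du^2)+d\vec x^{\,2}\right),\qquad X_i=\frac{P^{1/3}}{p_i},\qquad A^i=\Big(\mu_i-\frac{\rho_i}{2p_i}\Big)dt .
\end{equation}
In terms of a radial coordinate $y$ and parameters $m>0$, $q_i\ge0$,
\begin{equation}
 p_i=y+q_i,\quad P=p_1p_2p_3,\quad f=1-\frac{my}{P},\quad \rho_i=2\sqrt{mq_i},\quad u=\int_y^\infty\frac{dy}{2\sqrt P f}.
\end{equation}
The charge densities are $\rho_i/(16\pi G_5)$. Taking them non-negative loses nothing, since $A^i\to-A^i$ only flips the sign of $c$. The horizon $y_h$ is the largest root of the monic cubic $\Delta=Pf$. We assume that this root is positive and simple, so that $T=\sqrt P f'/2\pi|_{y_h}>0$. A prime on a radial function denotes $d/dy$. The boundary is at $u=0$, the horizon is at $u=\infty$, and $(t,u,x_1,x_2,x_3)$ is positively oriented.

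\subsection{Fluctuation equations}

Let the momentum point along $x_1$. The shear channel consists of the vectors under rotations of the $x_2x_3$-plane, and by symmetry it mixes with no other fluctuation. We parametrize it by
\begin{equation}
 dx_b\to dx_b+\alpha^b ,\qquad A^i\to A^i+\mathcal B^i_b\,(dx_b+\alpha^b),\qquad b=2,3,
\end{equation}
where $\alpha^b$ are one-forms and $\mathcal B_b^i$ are functions on the space $(t,u,x_1)$. This is a Kaluza-Klein ansatz, as in \cite{NOP}. With $\mathcal F=d\alpha$, the Ricci scalar changes by $-\frac14P^{1/3}\mathcal F_{\mu\nu}\cdot\mathcal F^{\mu\nu}$, and $F^i$ changes by $\mathcal B_b^i\mathcal F^b+d\mathcal B^i_b\wedge(dx_b+\alpha^b)$. Up to total derivatives, the quadratic part of the right side of \eqref{action} has density
\begin{equation}\label{lag}
\begin{split}
 \mathcal L={}&\frac{\sqrt P}{2}\Big(\frac{\mathcal F_{tu}^2}{f}+\mathcal F_{t1}^2-\mathcal F_{u1}^2\Big)
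 +\sum_i\frac{p_i^2}{2\sqrt P}\Big((\partial_t\mathcal B^i)^2-(\partial_u\mathcal B^i)^2-f(\partial_1\mathcal B^i)^2\Big)\\
 &+\sum_i\rho_i\,\mathcal B^i\cdot\mathcal F_{tu}-\frac c2\sqrt Pf\sum_{i,j,l}|\epsilon_{ijl}|\,\frac{\rho_l}{p_l^2}\,\mathcal B^i\cdot\operatorname{curl}\mathcal B^j .
\end{split}
\end{equation}

Take all fields proportional to $e^{-i\omega t+ikx_1}(\hat x_2+i\hat x_3)/\sqrt2$, so that the curl acts as multiplication by $k$. Unless stated otherwise, $k$ is real and non-zero, of either sign. Define the gauge invariant fields
\begin{equation}\label{vars}
 \phi_0=-\frac1k\Big(\frac{\sqrt P}{f}\mathcal F_{tu}+\sum_i\rho_i\mathcal B^i\Big),\qquad \phi_i=p_i\,\mathcal B^i .
\end{equation}
The equations of $\alpha_t$ and $\alpha_u$ read
\begin{equation}\label{Feq}
 \sqrt P\,\mathcal F_{t1}=-i\,\partial_u\phi_0,\qquad \sqrt P\,\mathcal F_{u1}=-\omega\,\phi_0,
\end{equation}
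and they imply the equation of $\alpha_1$. What remains is the Bianchi identity $d\mathcal F=0$ and the three equations of the $\mathcal B^i$. Using $\partial_u=-2\sqrt Pf\partial_y$ and $(fp_i^2\,\partial_y\mathcal B^i)'=p_i(f\phi_i')'-f'\phi_i$, these four equations become
\begin{equation}\label{system}
 4P\,(f\Phi')'+\Big(\frac{\omega^2}{f}-k^2-\mathcal M(y)\Big)\Phi=0,\qquad \Phi=(\phi_0,\phi_1,\phi_2,\phi_3)^T .
\end{equation}
The mixing matrix is real and symmetric,
\begin{equation}\label{M}
 \mathcal M=\begin{pmatrix}0&kE^T\\ kE&\mathsf M\end{pmatrix},\qquad
 \mathsf M=EE^T+N\diag\Big(\frac1{p_i}\Big)+ck\,C(E),
\end{equation}
where $C(w)_{ij}=\sum_l|\epsilon_{ijl}|w_l$ for a three-vector $w$, and
\begin{equation}\label{EN}
 E_i=\frac{\rho_i}{p_i},\qquad N=4Pf'=4m\Big(\sum_i\frac y{p_i}-1\Big)=8m-\rho\cdot E .
\end{equation}
The opposite circular polarization obeys the same system with $c\to-c$. It needs no separate treatment, because
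\begin{equation}\label{flip}
 \mathcal M\big|_{-c,\,k}=\mathsf J\,\mathcal M\big|_{c,\,-k}\,\mathsf J,\qquad \mathsf J=\diag(-1,1,1,1).
\end{equation}

\subsection{QNMs and two-point functions}

The field $\psi=P^{-1/4}\Phi$ satisfies
\begin{equation}\label{schr}
 \left(-\partial_u^2+V\right)\psi=\omega^2\psi,\qquad V=P^{1/4}\,\partial_u^2P^{-1/4}+f\,(k^2+\mathcal M).
\end{equation}
Near the boundary $V\simeq3/(4u^2)$, and there are matrix solutions $\theta\simeq u^{-1/2}\mathbf 1$ and $\varphi\simeq u^{3/2}\mathbf 1$. The in-going matrix solution behaves as $\Psi\simeq e^{i\omega u}\mathbf 1$ at the horizon. We define the source matrix $\mathcal S$, the response matrix $G$ and the Wightman matrix $\mathcal W$ by
\begin{equation}\label{defs}
 \Psi=(\theta+\varphi\,G)\,\mathcal S,\qquad \mathcal W=\frac{\Imm G}{\sinh(\beta\omega/2)} .
\end{equation}
Appendix \ref{app:analytic} proves the following facts.
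\begin{enumerate}
\item[(F1)] The matrix $\mathcal A=\mathcal S/\Gamma(1-i\beta\omega/2\pi)$ is entire in $\omega$, of order at most one, and $\overline{\mathcal A(\omega)}=\mathcal A(-\bar\omega)$.
\item[(F2)] For real $\omega\ne0$, $\mathcal A$ is invertible, $\mathcal W$ is real and symmetric, and $\mathcal W^{-1}=\beta\,\mathcal A(\omega)\mathcal A(-\omega)^T$.
\item[(F3)] As $\omega\to+\infty$, we have $\mathcal W=\frac\pi2\,\omega^2e^{-\beta\omega/2}\left(\mathbf 1+O(1/\omega)\right)$.
\end{enumerate}
The QNMs are the zeros of $\det\mathcal A$, counted with multiplicity.

Let $T^t$, $T^{x_1}$ and $J^i$ denote the components of $T^{tx_b}$, $T^{x_1x_b}$ and the three R-currents along the chosen polarization. Their Wightman functions are (appendix \ref{app:dict})
\begin{equation}\label{dict}
 \langle J^iJ^j\rangle_{\mathcal W}=\frac{\mathcal W_{ij}}{8\pi G_5},\qquad
 \langle T^tJ^j\rangle_{\mathcal W}=-\frac k2\,\frac{\mathcal W_{0j}}{8\pi G_5},\qquad
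 \langle T^tT^t\rangle_{\mathcal W}=\frac{k^2}4\,\frac{\mathcal W_{00}}{8\pi G_5}.
\end{equation}
Each replacement of $T^t$ by $T^{x_1}$ gives a factor $\omega/k$. By \eqref{flip}, the opposite polarization has the matrix $\mathcal W^-(\omega,k)=\mathsf J\,\mathcal W(\omega,-k)\,\mathsf J$. In the Cartesian basis, the $x_2x_2$ and $x_3x_3$ correlators follow from $\frac12(\mathcal W+\mathcal W^-)$, and the $x_2x_3$ correlators from $\frac1{2i}(\mathcal W-\mathcal W^-)$.

%****************************************
\section{The supergravity coupling ($c=1$)}\label{sec:sugra}
%****************************************

The results of this section are stated for $c=1$. They carry over to $c=-1$ by \eqref{flip}.

\subsection{Decoupling of the fluctuations}\label{ssec:decouple}

Let $\epsilon=(\epsilon_1,\epsilon_2,\epsilon_3)$ run over the four triples of signs with $\epsilon_1\epsilon_2\epsilon_3=1$. Up to a factor $\frac12$, these are the weights of the fundamental representation of the R-symmetry group $SU(4)$.

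\head{Result 1.}{\it For $c=1$ and any charges, there is an orthonormal basis $\hat v_1,\dots,\hat v_4$, independent of $y$ and $\omega$, with $\mathcal M(y)\hat v_a=U_a(y)\hat v_a$. The master variables $\phi=\hat v_a\cdot\Phi$ obey
\begin{equation}\label{master}
 4P\,(f\phi')'+\Big(\frac{\omega^2}{f}-k^2-U_a\Big)\phi=0 .
\end{equation}
If the $q_i$ are distinct, let $\eta_a$ be the four real roots of
\begin{equation}\label{quartic}
 \sum_\epsilon\frac{2m}{\eta+k\,\epsilon\cdot\rho}=1 .
\end{equation}
Then $\hat v_a=v_a/|v_a|$, where
\begin{equation}\label{vU}
 v_a=\sum_\epsilon\frac{2m}{\eta_a+k\,\epsilon\cdot\rho}\,(1,\epsilon_1,\epsilon_2,\epsilon_3)^T,\qquad
 U_a=k\sum_{i=1}^3\frac{\rho_i\,(v_a)_i}{y+q_i}.
\end{equation}
For coincident charges, the $\hat v_a$ and $U_a$ are limits of these expressions.}

\head{Proof:}We keep $c$ general at first, for later use. Consider the constant matrix
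\begin{equation}
 K=\lim_{y\to\infty}y\,\mathcal M=\begin{pmatrix}0&k\rho^T\\ k\rho&\mathsf K\end{pmatrix},\qquad \mathsf K=8m+ck\,C(\rho).
\end{equation}
We claim that the antisymmetric matrix $[\mathcal M,K]$ has the entries
\begin{equation}\label{comm}
 [\mathcal M,K]_{i0}=0,\qquad [\mathcal M,K]_{ij}=k^2(1-c^2)\,\rho_i\rho_j\Big(\frac1{p_i}-\frac1{p_j}\Big).
\end{equation}
The first entry is $k(\mathsf M\rho-\mathsf KE)_i$. It vanishes because $\rho\cdot E+N=8m$ and $C(E)\rho=C(\rho)E$. For the second entry it suffices to take $(i,j)=(1,2)$. Multiplying out,
\begin{equation}
\begin{split}
 [\mathcal M,K]_{12}={}&k^2(1-c^2)(E_1\rho_2-E_2\rho_1)\\
 &+ck\Big[\rho_3(E_1^2-E_2^2)+E_3(\rho_1E_1-\rho_2E_2)+N\rho_3\Big(\frac1{p_1}-\frac1{p_2}\Big)\Big].
\end{split}
\end{equation}
Since $\rho_i^2=4m(p_i-y)$, the square bracket equals
\begin{equation}
 \rho_3\Big(\frac1{p_1}-\frac1{p_2}\Big)\Big[4m\Big(1-\frac y{p_1}-\frac y{p_2}\Big)-\frac{4my}{p_3}+N\Big],
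\end{equation}
which is zero by \eqref{EN}. This proves \eqref{comm}.

Now set $c=1$, so that $\mathcal M(y)$ commutes with $K$ for every $y$. The four vectors $n_\epsilon=\frac12(1,\epsilon_1,\epsilon_2,\epsilon_3)^T$ are orthonormal, and
\begin{equation}
 K=8m+k\sum_\epsilon(\epsilon\cdot\rho)\,n_\epsilon n_\epsilon^T-8m\,e_0e_0^T,\qquad e_0=(1,0,0,0)^T=\frac12\sum_\epsilon n_\epsilon .
\end{equation}
If the $q_i$ are distinct, so are the four numbers $\epsilon\cdot\rho$. The left side of \eqref{quartic} then has four simple poles with positive residues. Hence there is one root between each pair of neighbouring poles, and one to the right of them all.

By \eqref{quartic}, $e_0\cdot v_a=1$, and substitution gives $Kv_a=(8m-\eta_a)v_a$. The spectrum of $K$ is therefore simple, so each $v_a$ is also an eigenvector of $\mathcal M(y)$. Its eigenvalue is $e_0\cdot\mathcal Mv_a=U_a$. Finally, orthonormal bases form a compact set. When charges come together, a subsequence of these bases converges, and the limit diagonalizes the limiting $\mathcal M(y)$.\hfill$\square$

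\medskip
To compare with \cite{BPSS}, take equal charges and put $p_i=z^{-2}$, $m=1+Q^2$, $\rho_i=2Q$. On the plane spanned by $e_0$ and $(0,1,1,1)^T$ we have $\mathcal M=z^2K$ for any $c$, and the eigenvalues are
\begin{equation}
 U=z^2\Big(4m+2ckQ\pm\sqrt{(4m+2ckQ)^2+12k^2Q^2}\Big).
\end{equation}
Inserted in \eqref{schr} for both signs of $k$, these give the four effective potentials of that paper.

\subsection{QNMs: dynamical stability}\label{ssec:stab}

A product like \eqref{single} breaks down when a QNM reaches $\omega=0$. We now show that this never happens. For bounded $C^1$ functions $\Phi$ on $(y_h,\infty)$ with $\int f|\Phi'|^2dy<\infty$, define the energy
\begin{equation}\label{energy}
 \mathcal E_c[\Phi]=\int_{y_h}^\infty dy\,\Big(4f|\Phi'|^2+\frac1P\,\Phi^\dagger(k^2+\mathcal M)\Phi\Big).
\end{equation}

\head{Result 2.}{\it For $c=1$, any charges, $T>0$ and $k\ne0$, the energy is positive for every $\Phi\not\equiv0$, and every QNM has $\Imm\omega<0$.}

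\medskip
The matrix $k^2+\mathcal M$ can have a negative eigenvalue, so positivity is not manifest. We will map each static master equation, by a first-order transformation of Darboux type, to an equation whose energy is a sum of squares. This excludes static normalizable solutions, and continuity in $k$ then gives the result.

\head{Two identities:}Assume first that the charges are distinct. Fix one root $\eta$ of \eqref{quartic} and drop the label $a$. It is useful to treat this root like a fourth charge:
\begin{equation}
 r_0=\frac{\eta}{2\sqrt m\,k},\qquad r_i=\sqrt{q_i},\qquad q_0=r_0^2,\qquad p_0=y+q_0 .
\end{equation}
Let $\sigma_1$ and $\sigma_2$ be the first two elementary symmetric functions of $q_0,\dots,q_3$, and set
\begin{equation}
\begin{gathered}
 \Pi=\prod_\epsilon(r_0+\epsilon\cdot r)=\sigma_1^2-4\sigma_2+8r_0r_1r_2r_3,\qquad \lambda=\frac{\Pi}{8m}\ne0,\\
 L=y^2+\tfrac12\sigma_1y+r_0r_1r_2r_3,\qquad R=\lambda k^2-2p_0,\qquad \Sigma=\lambda R-p_0 .
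\end{gathered}
\end{equation}
The identities we need are
\begin{equation}\label{ids}
 \lambda U=-2P\,(L/P)'-2p_0,\qquad\qquad \lambda R\,\Delta-L^2=P\,\Sigma .
\end{equation}

To prove them, note that the components of \eqref{vU} are $v_A=(\sqrt m/k)\,\partial\ln\Pi/\partial r_A$ for $A=0,\dots,3$, with $v_0=1$. Differentiating $\Pi$ gives $r_A\,\partial\Pi/\partial r_A=8L(-q_A)$. Hence
\begin{equation}\label{Lval}
 L(-q_A)=\sqrt m\,k\lambda\,r_Av_A .
\end{equation}
For $A=1,2,3$ this gives $\lambda U=2\sum_iL(-q_i)/p_i$. Summing $(L-L(-q_i))/p_i=y-q_i+\sigma_1/2$ over $i$ gives $L'+p_0$, and the first identity follows.

Next, $p_0P-L^2$ is a quadratic polynomial with no constant term and with leading coefficient $-\Pi/4=-2m\lambda$. By \eqref{Lval}, its value at $y=-q_0$ is $-mk^2\lambda^2q_0$. For $q_0\ne0$ these data fix
\begin{equation}
 p_0P-L^2=m\lambda\,yR .
\end{equation}
The root $\eta=0$ occurs for at most one $k$, where the same equation holds by continuity. Substituting $my=P-\Delta$ gives the second identity.

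At the horizon $\Delta=0$, so the second identity gives
\begin{equation}\label{hor}
 \Sigma(y_h)=\lambda^2k^2-(1+2\lambda)(y_h+q_0)\le0 .
\end{equation}
Since $y_h+q_0>0$ and $k\ne0$, this forces $1+2\lambda>0$. We may therefore write
\begin{equation}\label{y0}
 \Sigma=-(1+2\lambda)(y-y_0),\qquad y_0=\lambda^2\nu-q_0\le y_h,\qquad \nu=\frac{k^2}{1+2\lambda}>0 .
\end{equation}
Evaluating the same identity at $y_0$ shows that the constant $\ell=L(y_0)/\lambda$ satisfies
\begin{equation}\label{ell}
 \ell^2=\nu\,\Delta(y_0).
\end{equation}

\head{The transformed equation:}Let $\phi$ be a real solution of \eqref{master} with $\omega=0$, and define $\chi=2\lambda f\phi'+L\phi/P$. This definition, the master equation and the first identity in \eqref{ids} give
\begin{equation}
 P\chi=2\lambda\Delta\phi'+L\phi,\qquad 2P\chi'=2L\phi'+R\phi .
\end{equation}
The second identity inverts these relations:
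\begin{equation}\label{inverse}
 \Sigma\,\phi=2\lambda\Delta\chi'-L\chi,\qquad 2\Sigma\,\phi'=R\chi-2L\chi' .
\end{equation}
Differentiating the first equation in \eqref{inverse} and eliminating $\phi$ and $\phi'$, we find
\begin{equation}
 2\lambda\,(y-y_0)\Big(\frac{\Delta\chi'}{y-y_0}\Big)'=\Big(L'-\frac{L}{y-y_0}+\frac R2\Big)\chi .
\end{equation}
As $L$ is a monic quadratic, $L'-L/(y-y_0)=y-y_0-\lambda\ell/(y-y_0)$. Also $y-y_0+R/2=\lambda\nu/2$. Thus
\begin{equation}\label{chieq}
 4(y-y_0)\Big(\frac{\Delta\chi'}{y-y_0}\Big)'=\Big(\nu-\frac{2\ell}{y-y_0}\Big)\chi .
\end{equation}

These relations extend to coincident charges. Approach such charges through distinct ones, at fixed $m$ and $k$. The root $\eta$ stays bounded, because $8m-\eta$ is an eigenvalue of $K$. Along a subsequence, $q_0$, $\lambda$ and $L$ therefore converge. The limit satisfies \eqref{ids} and \eqref{hor}, so it still has $1+2\lambda>0$. Then $\nu$ and $y_0$ converge, and by \eqref{ell} we may assume that $\ell$ does too. Solutions of \eqref{master} depend continuously on the parameters. Hence \eqref{y0}, \eqref{ell}, \eqref{inverse} and \eqref{chieq} hold in the limit, even if $\lambda\to0$.

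\head{Absence of static modes:}Suppose that $\phi$ is regular at the horizon and normalizable. Normalizability means that $\phi$ is analytic in $1/y$ at infinity, so $\chi=O(y^{-1})$ and $\chi'=O(y^{-2})$. Multiply \eqref{chieq} by $\chi/(y-y_0)$ and integrate:
\begin{equation}\label{chiint}
 \int_{y_h}^\infty dy\,\Big(\frac{4\Delta\chi'^2+\nu\chi^2}{y-y_0}-\frac{2\ell\chi^2}{(y-y_0)^2}\Big)=0 .
\end{equation}
If $y_0<y_h$, the boundary term at the horizon vanishes because $\Delta(y_h)=0$. If $y_0=y_h$, it vanishes because \eqref{ids} gives $L(y_h)=0$, and so $\chi(y_h)=0$. In this second case $\ell=0$ by \eqref{ell}, and \eqref{chiint} gives $\chi\equiv0$ at once.

In the first case put $d=y_h-y_0>0$. Integrate the last term of \eqref{chiint} by parts, using
\begin{equation}
 \frac1{(y-y_0)^2}=\Big(\frac{y-y_h}{d\,(y-y_0)}\Big)' .
\end{equation}
Since $\Delta$ is a monic cubic that vanishes at $y_h$,
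\begin{equation}
 \frac{\Delta(y)}{(y-y_h)^2}-\frac{\Delta(y_0)}{d^2}=(y-y_0)\Big(1+\frac{\Delta'(y_h)}{d\,(y-y_h)}\Big).
\end{equation}
Completing the square with the help of \eqref{ell}, we can now write \eqref{chiint} as
\begin{equation}\label{squares}
 \int_{y_h}^\infty dy\,\Big[\frac{\nu}{y-y_0}\Big(\chi+\frac{2\ell(y-y_h)}{\nu d}\chi'\Big)^2+4(y-y_h)\Big(y-y_h+\frac{\Delta'(y_h)}{d}\Big)\chi'^2\Big]=0 .
\end{equation}
Both coefficients are positive, because $\Delta'(y_h)>0$. So $\chi\equiv0$ again, and in both cases \eqref{inverse} gives $\phi\equiv0$.

\head{Proof of Result 2:}Let $h_a$ be the static solution of \eqref{master} that is regular at the horizon, with $h_a(y_h)=1$. We have just shown that it is not normalizable, which means that $\lim_{y\to\infty}h_a/y\ne0$.

The matrix $\mathsf h=\sum_ah_a\hat v_a\hat v_a^T$ is the regular static solution of \eqref{system} that equals $\mathbf 1$ at the horizon. Since $y(k^2+\mathcal M)/P$ is integrable at infinity, $\mathsf h/y$ is jointly continuous in $k$ and in $y\in[y_h,\infty]$. Let $I$ be the set of $k\ne0$ for which $\mathsf h/y$ is positive definite on this closed interval. It has three properties.
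\begin{enumerate}
\item It contains all large $|k|$. There $k^2+\mathcal M>0$, so each $fh_a'$ increases from zero.
\item It is open, by continuity.
\item It is closed in $\mathbb R\setminus\{0\}$. At a limit point we have $h_a\ge0$. A zero at finite $y$ would be a double zero, which is impossible, and $h_a/y$ does not vanish at infinity.
\end{enumerate}
Hence $I=\mathbb R\setminus\{0\}$, and every $h_a$ is positive. An integration by parts now gives
\begin{equation}
 \mathcal E_1[\Phi]=\sum_a\int_{y_h}^\infty dy\;4fh_a^2\,\Big|\Big(\frac{\hat v_a\cdot\Phi}{h_a}\Big)'\Big|^2 .
\end{equation}
The boundary terms vanish, because $fh_a'/h_a\to0$ at both ends. Since $\Phi$ is bounded and $h_a$ is not, the right side vanishes only for $\Phi\equiv0$.

Finally, take a QNM with $\Imm\omega>0$. Multiplying \eqref{system} by $\Phi^\dagger/P$ and integrating gives $\mathcal E_1[\Phi]=\omega^2\int dy\,|\Phi|^2/\Delta$. Then $\omega^2>0$, a contradiction. A QNM at $\omega=0$ would have $\mathcal E_1=0$, and the other real frequencies are excluded by (F2).\hfill$\square$

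\subsection{Two-point functions from the QNMs}\label{ssec:product}

\head{Result 3.}{\it Let $c=1$, $T>0$ and $k\ne0$, with arbitrary charges. Let $\omega_{a,n}$ be the QNMs of the $a$-th master equation \eqref{master}. The series $Z_a(s)$ in \eqref{main}, defined with principal powers, converges for $\operatorname{Re}s>\frac12$ and continues analytically to $s=0$. The Wightman matrix is given by \eqref{main}. Equivalently, its constants are
\begin{equation}\label{zetalim}
 \zeta_a=\frac\pi2\lim_{\omega\to+\infty}\omega^2e^{-\beta\omega/2}\prod_n\Big(1-\frac{\omega^2}{\omega_{a,n}^2}\Big).
\end{equation}}

\noindent
Together with \eqref{dict} and \eqref{vU}, this gives every shear Wightman function of the stress tensor and the three R-currents.

\head{Proof:}By Result 1, $\mathcal A=\sum_a\mathcal A_a\hat v_a\hat v_a^T$ and $\mathcal W=\sum_a\mathcal W_a\hat v_a\hat v_a^T$, where $\mathcal A_a$ and $\mathcal W_a$ belong to the $a$-th master equation. By Result 2, $\mathcal A_a(0)\ne0$. Hadamard's theorem applies by (F1), and its exponential factors cancel between $\omega$ and $-\omega$:
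\begin{equation}\label{hadamard}
 \mathcal A_a(\omega)\mathcal A_a(-\omega)=\mathcal A_a(0)^2\,\mathcal P_a(\omega),\qquad \mathcal P_a=\prod_n\Big(1-\frac{\omega^2}{\omega_{a,n}^2}\Big).
\end{equation}
Then (F2) gives $\mathcal W_a=\zeta_a/\mathcal P_a$ with $\zeta_a=T/\mathcal A_a(0)^2$, and (F3) gives \eqref{zetalim}. More precisely, as $x=\omega^2\to\infty$,
\begin{equation}\label{logP}
 \ln\mathcal P_a=\frac\beta2\sqrt x-\ln x+\ln\frac{2\zeta_a}{\pi}+O(x^{-1/2}).
\end{equation}

The series $Z_a$ converges absolutely for $\operatorname{Re}s>\frac12$, because $\mathcal A_a$ has order at most one. The numbers $x_n=-\omega_{a,n}^2$ avoid the half-line $(-\infty,0]$, and as a set they are invariant under complex conjugation. For $\frac12<\operatorname{Re}s<1$ we have
\begin{equation}
 x_n^{-s}=\frac{s\sin\pi s}{\pi}\int_0^\infty dx\,x^{-s-1}\ln\Big(1+\frac x{x_n}\Big).
\end{equation}
By scaling, the integral of the modulus is $O(|x_n|^{-\operatorname{Re}s})$, uniformly in $\arg x_n$. We may therefore sum over $n$ under the integral, where the logarithms add up to $\ln\mathcal P_a$. Splitting the integral at $x=1$ and using \eqref{logP},
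\begin{equation}
 Z_a(s)=\frac{s\sin\pi s}{\pi}\Big(\frac{\beta}{2s-1}-\frac1{s^2}+\frac1s\ln\frac{2\zeta_a}{\pi}+\cdots\Big),
\end{equation}
where the omitted terms are analytic for $-\frac12<\operatorname{Re}s<1$. Thus $Z_a(0)=-1$ and $Z_a'(0)=\ln(2\zeta_a/\pi)$.\hfill$\square$

\medskip
This argument uses only the decoupling and the absence of a QNM at $\omega=0$. It therefore also fixes the constants of \cite{BPSS} for any $\kappa$, whenever there is no such mode.

\head{A solvable check:}For the R-current on the neutral brane at $k=0$, the QNMs are $2\pi Tn(\pm1-i)$ with $n\ge1$ \cite{Nunez}. In terms of the Riemann zeta function,
\begin{equation}
 Z(s)=2\cos\frac{\pi s}2\;(8\pi^2T^2)^{-s}\,\zeta_R(2s),\qquad Z'(0)=\ln(2T^2).
\end{equation}
So \eqref{main} gives $\zeta=\pi T^2$. Directly, the regular static solution is $\psi=(y/y_h)^{1/4}$ with $y_h=\pi^2T^2$. Then $\mathcal A(0)^2=1/(\pi T)$, and $T/\mathcal A(0)^2$ takes the same value.

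%****************************************
\section{General Chern-Simons coupling}\label{sec:general}
%****************************************

\subsection{QNMs: the stability threshold}

\head{Result 4.}{\it If $|c|\le1$, every shear QNM has $\Imm\omega<0$, for all charges, $T>0$ and $k\ne0$. If $|c|>1$, some brane with $T>0$ has a QNM with $\Imm\omega>0$.}

\head{Proof:}The energy \eqref{energy} is affine in $c$, so
\begin{equation}
 \mathcal E_c=\frac{1+c}2\,\mathcal E_1+\frac{1-c}2\,\mathcal E_{-1}.
\end{equation}
Both $\mathcal E_{\pm1}$ are positive, by Result 2 and \eqref{flip}. Hence $\mathcal E_c$ is positive for $|c|\le1$, and the last step in the proof of Result 2 applies unchanged.

For $|c|>1$ we use the near-horizon mechanism of \cite{NOP}. Choose
\begin{equation}
 \tau_1=\tau_2=\frac{1-\varepsilon}2,\qquad \tau_3=\varepsilon,\qquad q_i=\frac1{\tau_i}-1,\qquad m=\frac1{\tau_1\tau_2\tau_3}.
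\end{equation}
Then $f$ and $N$ vanish at $y=1$, which is an extremal horizon. There $E_i^2=4m\tau_i(1-\tau_i)$. Since $N'=|E|^2$, we have $4Pf\simeq\frac12|E|^2(y-1)^2$ nearby.

As $\varepsilon\to0$, the direction of $E$ tends to $(1,1,0)/\sqrt2$. Put $k=|E|\hat k$. On the span of $e_0$, $(0,1,1,0)^T/\sqrt2$ and $(0,0,0,1)^T$,
\begin{equation}
 \frac{k^2+\mathcal M(1)}{|E|^2}\;\longrightarrow\;\hat k^2+\begin{pmatrix}0&\hat k&0\\ \hat k&1&c\hat k\\0&c\hat k&0\end{pmatrix}.
\end{equation}
The lowest eigenvalue is $\hat k^2+\frac12-\big(\frac14+(1+c^2)\hat k^2\big)^{1/2}$. Its minimum over $\hat k$ is $-c^4/(4+4c^2)$, which is less than $-\frac18$ exactly when $|c|>1$. So for small $\varepsilon$ and suitable $k$, the matrix $k^2+\mathcal M(1)$ has an eigenvalue below $-|E|^2/8$.

By the sharpness of Hardy's inequality, the infimum of $\int(y-1)^2\phi'^2/\int\phi^2$ is $\frac14$, over smooth functions with compact support in any interval $(1,1+\delta)$. Multiplying a nearly optimal function by the eigenvector gives $\mathcal E_c<0$ once $\delta$ is small. A slight increase of $m$ makes $T$ positive, while the support stays outside the horizon and the energy stays negative.

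On such functions, $\frac12\mathcal E_c$ is the quadratic form of the operator in \eqref{schr}, whose essential spectrum is $[0,\infty)$. This operator therefore has a negative eigenvalue, which is a QNM on the positive imaginary axis.\hfill$\square$

\medskip
In particular, the Reissner-Nordstr\"om brane is stable in this channel at every $T>0$ when $|\kappa|\le1/(4\sqrt3)$, as the numerical results of \cite{NOP,BPSS} indicated.

\subsection{Two-point functions: when is there a product formula?}\label{ssec:converse}

Suppose that all QNMs lie in the lower half plane. We call $\mathcal W$ a \emph{sum of products} if the QNMs can be divided into finitely many families $a=1,\dots,n_f$, each invariant under $\omega\to-\bar\omega$, such that
\begin{equation}\label{sop}
 \mathcal W(\omega)=\sum_{a=1}^{n_f}\frac{\mathcal C_a(\omega)}{\mathcal P_a(\omega)} .
\end{equation}
Here $\mathcal P_a$ is the product in \eqref{hadamard}, taken over the $a$-th family. Each $\mathcal C_a$ is a non-zero polynomial matrix that is positive semi-definite and of rank at most one for real $\omega$.\footnote{The rank condition is automatic for a family with infinitely many frequencies that belong to no other family. Up to sign, the $2\times2$ minors of $\mathcal W$ are minors of the entire matrix $\mathcal W^{-1}$ divided by $\det\mathcal W^{-1}\propto\prod_b\mathcal P_b$. They cannot be as singular as $\mathcal P_a^{-2}$, so the $2\times2$ minors of $\mathcal C_a$ have infinitely many zeros.} This is the structure found in \cite{BPSS}: each family is carried by one master operator, and the currents are combinations of these operators and their time derivatives. The definition makes no assumption about the bulk equations.

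\head{Result 5.}{\it Let $T>0$ and $k\ne0$, and suppose that all QNMs have $\Imm\omega<0$, as is always the case for $|c|\le1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $c=\pm1$, or all the non-zero $q_i$ are equal;
\item[(ii)] the matrices $\mathcal M(y)$ commute with one another;
\item[(iii)] $\mathcal W$ is a sum of products.
\end{enumerate}}

\head{Proof:}If (ii) holds, then $[\mathcal M,K]=0$, and \eqref{comm} gives (i). Conversely, the case $c=\pm1$ is Result 1, and for the neutral brane $\mathcal M$ is diagonal. Suppose then that $j\ge1$ of the charges equal $q$ and the rest vanish, and put $p=y+q$. The matrix $\mathcal M-K/p$ annihilates $e_0$ and $(0,\rho)$. It equals $-4jmq/p^2$ on the charged directions orthogonal to $\rho$, and $4(2-j)mq/(yp)$ on the neutral directions. For each $j=1,2,3$, just one of these two blocks is both present and non-zero. So $\mathcal M(y)$ is a combination of $K$ and one constant projector. These commute by \eqref{comm}, which gives (ii).

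That (ii) implies (iii) is the proof of Result 3.

Now assume \eqref{sop}. Each $\mathcal P_a$ is positive on the real axis, so $\operatorname{tr}\mathcal C_a/\mathcal P_a\le\operatorname{tr}\mathcal W$. Hadamard's theorem for $\det\mathcal A$, together with (F2), shows that $\det\mathcal W$ is a constant multiple of $\prod_a\mathcal P_a^{-1}$. Multiplying the $n_f$ inequalities and using (F3), we obtain
\begin{equation}
 \prod_{a=1}^{n_f}\operatorname{tr}\mathcal C_a(\omega)=O\Big(\big(\omega^2e^{-\beta\omega/2}\big)^{n_f-4}\Big),\qquad\omega\to+\infty .
\end{equation}
The left side is a non-zero polynomial, so $n_f\le4$. Since $\mathcal W$ has rank four, $n_f=4$. Every trace is then constant, and by positivity so is every $\mathcal C_a$.

It follows that $\mathcal W=w\diag(1/\mathcal P_a)\,w^\dagger$ for a constant invertible matrix $w$. By (F3), $w^\dagger w$ is diagonal, and hence the matrices $\mathcal W(\omega)$ commute with one another. Being real and symmetric, they have a common real orthonormal eigenbasis.

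Let $O$ be the reflection that reverses one vector of this basis. The potential $OVO$ has the same QNMs as $V$, and its Wightman matrix is $O\mathcal WO=\mathcal W$. By the uniqueness lemma of appendix \ref{app:analytic}, $OVO=V$. This holds for all four reflections, so $V$ is diagonal in a constant basis, which is (ii).\hfill$\square$

\medskip
The same lemma shows that $\mathcal W\ne\mathcal W^-$ on any charged brane with $0<|c|\le1$, because the two polarizations have different potentials. This remains true within the two-field sector studied in \cite{BPSS}. The $x_2x_3$ correlators therefore do not all vanish, and on this point we disagree with appendix A of that paper.

%****************************************
\section{Discussions}\label{sec:disc}
%****************************************

We have shown that the shear Wightman functions of strongly coupled SYM are explicit sums of products over QNMs at all chemical potentials, with no fitted constants. The supergravity value of the Chern-Simons coefficient is singled out twice. Up to sign, it is the only value for which the equations decouple at generic charges. It is also the largest value for which all the branes are stable in this channel. The authors of \cite{BPSS} wondered whether SYM sits exactly at the threshold of instability. At equal charges the near-horizon threshold is slightly higher \cite{NOP}, but for the whole three-charge family the answer is yes.

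The stability theorem concerns the shear modes of the STU fields. It is consistent with the thermodynamic and sound-channel instabilities of the same branes at low temperature \cite{Gladden}, and it says nothing about charged fields outside the truncation. Result 5 concerns the full matrix of correlators, with polynomial coefficients. It does not exclude other representations of an individual correlator.

Two extensions seem natural. The first is the sound channel, where six fields mix. The second is the extremal limit, where one could try to apply the pole-cut formula of \cite{PoleCut} to each master equation \eqref{master}. It would also be interesting to understand from the boundary theory why the weights of the fundamental representation of $SU(4)$ appear in \eqref{quartic}.

%****************************************
\appendix
\section{Analytic properties of the radial problem}\label{app:analytic}
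%****************************************

At the boundary, $u^2$ is an analytic local coordinate equivalent to $1/y$. At the horizon, $\xi=e^{-4\pi Tu}$ is one equivalent to $y-y_h$. The potential \eqref{schr} therefore has the following two properties, which are all that we use.
\begin{enumerate}
\item[(V1)] The matrix $\widehat V=V-3/(4u^2)$ is real, symmetric and analytic on $[0,\infty)$. Its Taylor series at $u=0$ is even, and $\widehat V(0)$ is a multiple of $\mathbf 1$.
\item[(V2)] For large $u$, the potential is a convergent series $V=\sum_{n\ge1}V_n\xi^n$.
\end{enumerate}
In particular, $\widehat V$ is integrable. The matrices may have any size. For a single field, the analysis of the horizon series is that of \cite{Festuccia,Dodelson:2023vrw}.

The Frobenius method gives two solutions that are entire in $\omega^2$ and real for real $\omega^2$,
\begin{equation}
 \varphi=u^{3/2}\big(\mathbf 1+O(u^2)\big),\qquad \theta=u^{-1/2}\big(\mathbf 1+O(u^4)\big)+\tfrac12\big(\widehat V(0)-\omega^2\big)\varphi\ln u .
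\end{equation}
The Wronskian $\{X,Y\}=X^T\partial_uY-(\partial_uX)^TY$ of two solutions is constant. The limit $u\to0$ gives $\{\theta,\varphi\}=2$ and $\{\theta,\theta\}=\{\varphi,\varphi\}=0$. Hence $\mathcal S=-\frac12\{\varphi,\Psi\}$.

\head{The in-going solution:}Write $\Psi=e^{i\omega u}\sum_{n\ge0}b_n\xi^n$ with $b_0=\mathbf 1$, and put $\varpi=i\beta\omega/2\pi$. Then
\begin{equation}
 (4\pi T)^2\,n\,(n-\varpi)\,b_n=\sum_{j=1}^nV_j\,b_{n-j}.
\end{equation}
Choose $\xi_0>0$ with $4\sum_j\|V_j\|\xi_0^j\le(4\pi T)^2$. If $\varpi$ is at distance at least $\frac14$ from the positive integers, induction gives $\|b_n\|\le\xi_0^{-n}$. For $\xi\le\xi_0/2$, the series and its $u$-derivative are then uniformly bounded. This range of $\varpi$ includes $\Imm\omega\ge0$, where we obtain
\begin{equation}\label{Psibound}
 \Psi=O\big(e^{-u\Imm\omega}\big).
\end{equation}

Each $b_n$ has at most simple poles, at $\varpi=1,\dots,n$, so $b_n/\Gamma(1-\varpi)$ is entire. The maximum principle extends the bounds on these functions into the omitted discs. Therefore $\Psi/\Gamma(1-\varpi)$ and its $u$-derivative are entire in $\omega$, of order at most one.

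\head{High frequencies:}Let $\Imm\omega\ge0$. Variation of constants gives
\begin{equation}\label{volterra}
\begin{gathered}
 \varphi(u)=\varphi^{(0)}(u)\,\mathbf 1+\int_0^udt\;\mathcal G(u,t)\,\widehat V(t)\,\varphi(t),\qquad \varphi^{(0)}=\frac{2\sqrt u}{\omega}J_1(\omega u),\\
 \mathcal G(u,t)=\frac{\pi\sqrt{ut}}{2i}\Big(J_1(\omega t)H_1^{(1)}(\omega u)-H_1^{(1)}(\omega t)J_1(\omega u)\Big).
\end{gathered}
\end{equation}
For $\Imm z\ge0$, the Bessel functions obey the standard bounds
\begin{equation}
 \sqrt z\,J_1(z)=O\big(\min(1,|z|)^{3/2}e^{\Imm z}\big),\qquad \sqrt z\,H_1^{(1)}(z)=O\big(\min(1,|z|)^{-1/2}e^{-\Imm z}\big).
\end{equation}
Introduce the weight $\Omega(u)=\min(1,|\omega|u)^{3/2}e^{u\Imm\omega}$. Then $\varphi^{(0)}=O(|\omega|^{-3/2}\Omega)$, and $\mathcal G(u,t)\Omega(t)=O(\Omega(u)/|\omega|)$ for $t\le u$. When $|\omega|u\ge1$, a $u$-derivative costs one factor of $|\omega|$ in these bounds. Since $\widehat V$ is integrable, iteration of \eqref{volterra} gives, for large $|\omega|$ and uniformly in $u\ge1/|\omega|$,
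\begin{equation}\label{phibound}
 \varphi=\varphi^{(0)}\mathbf 1+O\big(|\omega|^{-5/2}\Omega\big),\qquad \partial_u\varphi=\partial_u\varphi^{(0)}\mathbf 1+O\big(|\omega|^{-3/2}\Omega\big).
\end{equation}
Evaluating the Wronskian at the horizon, we find throughout $\Imm\omega\ge0$ that
\begin{equation}\label{Sasym}
 \mathcal S=\frac12\lim_{u\to\infty}e^{i\omega u}\,(\partial_u\varphi-i\omega\varphi)^T=\sqrt{\frac{2i}{\pi\omega}}\,\Big(\mathbf 1+O(1/\omega)\Big).
\end{equation}

\head{Proof of (F1)--(F3):}Since $\varphi$ is even in $\omega$, \eqref{phibound} shows that $\varphi$ and $\partial_u\varphi$ have order at most one at fixed $u$. The same then holds for $\mathcal A=-\frac12\{\varphi,\Psi\}/\Gamma(1-\varpi)$. The reality of $V$ gives the rest of (F1).

For real $\omega$, the horizon behaviour gives $\{\Psi,\Psi\}=0$ and $\{\bar\Psi,\Psi\}=2i\omega$. If $\mathcal S$ annihilates a vector $w$, then $\Psi w$ is a combination of the columns of $\varphi$ and carries no flux. This gives $\omega|w|^2=0$, so $\mathcal S$ is invertible for $\omega\ne0$. Inserting \eqref{defs} in the two Wronskians, we obtain
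\begin{equation}\label{flux}
 G=G^T,\qquad \Imm G=\frac\omega2\,\big(\mathcal S\mathcal S^\dagger\big)^{-1}.
\end{equation}
Now (F2) follows from $|\Gamma(1-\varpi)|^2=\frac12\beta\omega/\sinh\frac12\beta\omega$, and (F3) follows from \eqref{Sasym}.

\head{Uniqueness lemma.}{\it Let $V$ and $\widetilde V$ satisfy (V1) and (V2) with the same $T$, and let neither have a QNM with $\Imm\omega\ge0$. If $\mathcal W=\widetilde{\mathcal W}$, then $V=\widetilde V$.}

\head{Proof:}This is a theorem of Borg-Marchenko type, and we adapt the argument of Bennewitz \cite{Bennewitz}. For real $\omega$ we have $G(\omega)-G(-\omega)=2i\Imm G$, so the meromorphic matrix $G-\widetilde G$ is even. It has no pole with $\Imm\omega\ge0$, and is therefore entire. Put $Y=\Psi\mathcal S^{-1}=\theta+\varphi G$. The matrix
\begin{equation}
 H=\widetilde\varphi\,Y^T-\widetilde Y\varphi^T=\widetilde\varphi\,\theta^T-\widetilde\theta\,\varphi^T+\widetilde\varphi\,(G-\widetilde G)\,\varphi^T
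\end{equation}
is entire and even in $\omega$. At fixed large $u$, the estimates \eqref{Psibound}, \eqref{phibound} and \eqref{Sasym} give $H=O(1/\omega)$ for $\Imm\omega\ge0$. By evenness and Liouville's theorem, $H=0$. By analyticity this holds for all $u$.

Take $\omega=0$ and $u$ small, so that $\varphi$ and $\widetilde\varphi$ are invertible. Then $H=0$ says that $\widetilde\varphi^{-1}\widetilde Y=(\varphi^{-1}Y)^T$. The Wronskian relations give $\partial_u(\varphi^{-1}Y)=-2(\varphi^T\varphi)^{-1}$, and so $\widetilde\varphi^T\widetilde\varphi=\varphi^T\varphi$.

Finally, expand $\varphi=u^{3/2}\sum_n\varphi_nu^{2n}$ and $\widehat V=\sum_n\widehat V_nu^{2n}$. The equation gives
\begin{equation}
 4n(n+1)\,\varphi_n=\sum_{j=0}^{n-1}\widehat V_j\,\varphi_{n-1-j}.
\end{equation}
If the two potentials first differed in $\widehat V_{n-1}$, the two solutions would first differ in $\varphi_n$, by a non-zero symmetric matrix. The coefficients of $u^{2n+3}$ in $\varphi^T\varphi$ and $\widetilde\varphi^T\widetilde\varphi$ would then differ by twice this matrix, a contradiction. The Taylor series thus agree, and $V=\widetilde V$ by analyticity.\hfill$\square$

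%****************************************
\section{Holographic dictionary}\label{app:dict}
%****************************************

The sources of $T^t$, $T^{x_1}$ and $J^i$ are the boundary values of $\alpha_t$, $\alpha_1$ and $\mathcal B^i$. From \eqref{Feq},
\begin{equation}\label{gi}
 k\alpha_t+\omega\alpha_1=i\mathcal F_{t1}=\frac{\partial_u\phi_0}{\sqrt P}=-2f\phi_0' .
\end{equation}
An in-going solution $\psi=(\theta+\varphi G)\,\mathsf s$ has $\Phi\simeq y\,\mathsf s$ near the boundary. Hence
\begin{equation}\label{sources}
 \mathsf s=\Big(-\tfrac12(k\alpha_t+\omega\alpha_1),\ \mathcal B^1,\ \mathcal B^2,\ \mathcal B^3\Big)^T\Big|_{u=0}.
\end{equation}
The radial momenta $\partial\mathcal L/\partial(\partial_u\,\cdot\,)$ that follow from \eqref{lag} are
\begin{equation}
 \pi_{\alpha_t}=k\phi_0,\qquad \pi_{\alpha_1}=\omega\phi_0,\qquad \pi_{\mathcal B^i}=-\frac{p_i^2}{\sqrt P}\,\partial_u\mathcal B^i .
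\end{equation}

In the real-time prescription \cite{Son:2002sd,IqbalLiu,Kaminski}, the response of each operator is the boundary value of the corresponding momentum on the in-going solution, times $-1/(16\pi G_5)$, plus local terms. The local terms come from real boundary terms in the action, so they add a Hermitian matrix to the retarded correlator. The anti-Hermitian part, as a quadratic form in the sources, is therefore $1/(16\pi G_5)$ times the conserved flux
\begin{equation}
\begin{split}
 -\Imm\Big(\bar\alpha_t\pi_{\alpha_t}+\bar\alpha_1\pi_{\alpha_1}+\sum_i\bar{\mathcal B}^i\pi_{\mathcal B^i}\Big)
 &=\frac{\Imm\,(\Phi^\dagger\partial_u\Phi)}{\sqrt P}\\
 &=\Imm\,(\psi^\dagger\partial_u\psi)=2\,\mathsf s^\dagger(\Imm G)\,\mathsf s .
\end{split}
\end{equation}
The first equality uses \eqref{gi}. Dividing by $\sinh(\beta\omega/2)$ and inserting \eqref{sources} gives \eqref{dict}.

\end{document}
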